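# The exact vanishing range of the complexes computing symmetric homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ault's spectral sequence for symmetric homology is built from the cycle-free chessboard complexes. We determine exactly which homology groups of these complexes are nonzero, both over ℚ and over ℤ, and we show that they contain $p$-torsion for every odd prime $p$. This answers three questions of Ault and Fiedorowicz and disproves two conjectures of Ault. It also determines, in every degree, the largest tensor power needed in a resolution computing symmetric homology. In degree $i$ this is $i+\sqrt{2i}+O(1)$ over ℚ, where the previous bound was $3(i+1)/2$.

## 1. Introduction

Let $k$ be a nonzero commutative ring. The category $\Delta S$ has as objects the nonempty finite sets. Its morphisms are maps with a total order on each fibre. A unital $k$-algebra $A$ defines a functor $B^{sym}A\colon n\mapsto A^{\otimes n}$, and its symmetric homology is
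$$HS_*(A)=\operatorname{Tor}^{\Delta S}_*(\underline k,B^{sym}A).$$

The *cycle-free chessboard complex* $\Omega_n$ is a simplicial complex on the arrows $[ab]$, where $a\ne b$ lie in $\{1,\dots,n\}$. Its faces are the sets of arrows that form disjoint directed paths. Let $C(n)$ be its augmented chain complex over $k$, graded by the number of arrows. This is Ault's complex $Sym_*^{(n-1)}$ [A, VZ].

A face with $i$ arrows has $j=n-i$ paths, counting isolated points. We write
$$\mathcal H^j(n;k)=H_{n-j}(C(n))=\widetilde H_{n-j-1}(\Omega_n;k).$$

### Previous results

For augmented algebras, Ault [A] constructs a spectral sequence converging to reduced symmetric homology. Its first page consists of the homology of Young subgroups of $\Sigma_n$ with coefficients in $C(n)$. He deduces a finite generation theorem. He also gives a partial resolution which uses tensor powers up to $1,3,4$ in degrees $0,1,2$.

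The size of the spectral sequence is governed by the theorem of Vrećica and Živaljević [VZ]:
$$\mathcal H^j(n;\mathbb Z)=0\ \text{ for } n<3j-3,\qquad \mathcal H^j(3j-1;\mathbb Z)\neq0 .$$
Their connectivity bound is therefore sharp when $n\equiv2\pmod 3$. Ault and Fiedorowicz [AF] noted that it yields a resolution in all degrees, with tensor powers up to about $3(i+1)/2$ in degree $i$. They also observed that $\mathcal H^j(n;\mathbb Q)\ne0$ for $n\ge\binom{j+1}2$, and they computed the homology for $n\le8$. They asked three questions.

- Is the homology always torsion-free?
- Is the suspension of $\Omega_n$ always a wedge of spheres?
- Does $\mathcal H^j(n)$ vanish for all $n<\binom{j+1}2$?

Ault [A] conjectured that the homology is torsion-free, and that the bound of [VZ] is sharp for all $n$.

Later work identifies symmetric homology with representation homology in characteristic zero [BR1]. More generally, it identifies it with the homology of the free $E_\infty$-algebra on an associative algebra [ACGMP, BR2]. To my knowledge, the range of [VZ] has remained the best known.

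### New results

**Theorem A.** *Let $n,j\ge1$.*

1. *$\mathcal H^j(n;\mathbb Q)\neq0$ if and only if $n\ge\binom{j+1}2$.*
2. *$\mathcal H^j(n;\mathbb Z)\neq0$ if and only if $n\ge\min\{\binom{j+1}2,\,3j-1\}$. Below this bound, $\mathcal H^j(n;k)=0$ for every $k$.*
3. *Let $p$ be an odd prime and let $n\ge p(j-1)+2$. Then $\mathcal H^j(n;\mathbb F_p)\ne0$. If moreover $j\ge2p-1$, then $\mathcal H^j(n;\mathbb Z)$ has an element of order $p$.*
4. *$\mathcal H^j(n;k)$ is a direct summand of $\mathcal H^j(n+1;k)$.*

Thus $\Omega_n$ has $p$-torsion for every $n\ge2p^2-2p+2$. So the first two questions have negative answers, and the torsion-freeness conjecture is false.

The third question has a positive answer over ℚ. It has a negative answer over ℤ, first for $n=14$, and over every field of odd characteristic.

The sharpness conjecture is also false. It fails exactly for $n=9$ and for the $n\ge12$ with $n\not\equiv2\pmod3$.

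Now put
$$a_k(i)=\max\{n: H_i(C(n))\ne0\}.$$
This is the largest tensor length that can contribute to Ault's first page in total degree $i$. Let $P_n=k[\Delta S(-,n)]$, so that $P_n\otimes_{\Delta S}B^{sym}A=A^{\otimes n}$.

**Theorem B.** *We have*
$$a_{\mathbb Q}(i)=i+\Big\lfloor\frac{1+\sqrt{8i+1}}2\Big\rfloor,\qquad a_{\mathbb Z}(i)=\max\Big\{a_{\mathbb Q}(i),\Big\lceil\frac{3i}2\Big\rceil\Big\},$$
*and $a_{\mathbb F_p}(i)\ge\lceil pi/(p-1)\rceil$ for odd $p$. For every $k$ the following hold.*

1. *The module $\underline k$ has a resolution whose $i$-th term is a finite sum of modules $P_n$ with $n\le a_k(i)$. Hence, for every unital $A$, the groups $HS_*(A)$ are computed by a natural complex whose $i$-th term is a finite sum of powers $A^{\otimes n}$ with $n\le a_k(i)$.*
2. *No projective resolution of $\underline k$ has its $i$-th term generated by its values on sets of size less than $a_k(i)$.*
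3. *If $k$ is a field and $i$ is fixed, the maximum of $\dim HS_i(A)$ over $d$-dimensional unital algebras is $\Theta(d^{\,a_k(i)})$ as $d\to\infty$.*

The values of $a_{\mathbb Z}$ begin $1,3,4,6,7,8,10,11,12,14$, extending Ault's $1,3,4$. The passage from connectivity to small resolutions is the observation of [AF] mentioned above. The exact values and their optimality are new.

We do not decide whether $2$-torsion occurs, and we do not determine the exact range over $\mathbb F_p$ for $p\ne3$. No machine computation is used.

**Conventions.** Chains are written in the exterior algebra on the arrows. The boundary $\partial$ is the graded derivation with $\partial[ab]=1$. The symbol $\sim$ means "is homologous to". A closed directed path is called a *circuit*, and "cycle" always has its homological meaning.

## 2. The rational range

### A Lie algebra model

Let $T_n=k\langle x_1,\dots,x_n\rangle$, and let $\mathfrak g_n$ be its augmentation ideal with the commutator bracket. Let $L(n)$ be the part of the Chevalley–Eilenberg complex $\Lambda^*\mathfrak g_n$ that has degree one in each letter. Its differential is
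$$\delta(w_1\wedge\dots\wedge w_j)=\sum_{a<b}(-1)^{a+b}[w_a,w_b]\wedge w_1\wedge\cdots\widehat{w_a}\cdots\widehat{w_b}\cdots\wedge w_j .$$
The next lemma is an elementary integral instance of the link between representation homology and Lie algebra cohomology [BFPRW].

**Lemma 2.1.** *The dual of $C(n)$ is $\Sigma_n$-equivariantly isomorphic to $L(n)\otimes\operatorname{sgn}$. Exterior degree $j$ is dual to degree $n-j$.*

*Proof.* Write $h(e)$ for the head of an arrow, and $f(w)$ for the index of the first letter of a word. If the face $\sigma=e_1\cdots e_i$ has paths $w_1,\dots,w_j$, put
$$\langle w_1\wedge\dots\wedge w_j,\sigma\rangle=\operatorname{sgn}\big(h(e_i),\dots,h(e_1),f(w_1),\dots,f(w_j)\big).$$
All other pairings of basis elements are zero. This pairing is perfect and transforms by the sign character.

Let $e$ be the arrow from the end of $w_2$ to the start of $w_1$. Then $h(e)=f(w_1)$, so
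$$\langle w_2w_1\wedge w_3\wedge\cdots,\,e\sigma\rangle=\langle w_1\wedge w_2\wedge\cdots,\,\sigma\rangle=\langle w_1\wedge w_2\wedge\cdots,\,\partial(e\sigma)\rangle .$$
By antisymmetry in the $w_a$, it follows that $\delta$ is adjoint to $\partial$. ∎

**Proof of Theorem A(4).** The substitution $x_n\mapsto x_nx_{n+1}$ is a Lie homomorphism $\mathfrak g_n\to\mathfrak g_{n+1}$. It has a left inverse: set $x_{n+1}=1$ and discard the constant term. This is a Lie homomorphism because $T_n=k\oplus\mathfrak g_n$ as Lie algebras.

Both maps preserve the multilinear parts of the Chevalley–Eilenberg complexes. So $L(n)$ is a retract of $L(n+1)$. Now dualize. ∎

### Proof of Theorem A(1)

*Nonvanishing* is known [AF, A], and we recall the argument. If $n\ge\binom{j+1}2$, choose a basis element $w_1\wedge\dots\wedge w_j$ of $L(n)$ whose words have distinct lengths $\ell_1,\dots,\ell_j$. The sum of its $\Sigma_n$-translates is a cycle, since the two terms of each commutator have the same sum of translates.

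The substitution $x_a\mapsto x_1$ sends this cycle to $n!\,x_1^{\ell_1}\wedge\dots\wedge x_1^{\ell_j}\neq0$. The image is not a boundary, because $\mathfrak g_1$ is abelian.

For *vanishing* we use Garland's method [G] of localizing the Laplacian to links. Work over $\mathbb R$, with the faces orthonormal, and let $c\in C_i(n)$, where $i=n-j$. For a face $\tau$ with $i-1$ arrows and an arrow $e$ in its link, put $c_\tau(e)=\langle c,e\tau\rangle$. Then
$$\|\partial c\|^2=\sum_\tau\sum_{e,f}c_\tau(e)c_\tau(f),$$
$$\|\partial^*c\|^2=j(j-1)\|c\|^2-\sum_\tau\ \sum_{e,f\text{ adjacent in }\operatorname{lk}\tau}c_\tau(e)c_\tau(f),$$
where the inner sums are over ordered pairs. To see the second formula, expand $\sum_\rho\langle c,\partial\rho\rangle^2$. Each face with $j$ paths can be extended by exactly $j(j-1)$ arrows. The faces $e\tau$ and $f\tau$ occur in $\partial(ef\tau)$ with opposite signs.

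Number the $j+1$ paths of $\tau$. For $a\ne b$, let $y_{ab}$ be the value of $c_\tau$ on the arrow from the end of path $a$ to the start of path $b$. Put $y_{aa}=0$. Two positions in this matrix fail to be adjacent in the link exactly when they share a row, share a column, or are transposes of each other. So the contribution of $\tau$ to the sum of the two formulas is
$$\sum_a\Big(\sum_by_{ab}\Big)^2+\sum_b\Big(\sum_ay_{ab}\Big)^2-\sum_{a,b}y_{ab}^2+\sum_{a,b}y_{ab}y_{ba}\ \ge\ -2\sum_{a,b}y_{ab}^2 .$$
Since $\sum_\tau\sum_ec_\tau(e)^2=i\|c\|^2$, we obtain
$$\|\partial c\|^2+\|\partial^*c\|^2\ge\big(j(j-1)-2i\big)\|c\|^2=\big(j(j+1)-2n\big)\|c\|^2 .$$
If $n<\binom{j+1}2$, there is no nonzero harmonic chain in this degree. Hence the homology vanishes. ∎

## 3. Integral vanishing

In this section $k$ is arbitrary. We use the auxiliary complexes of [VZ]. Exact sequences of the kind below, and generation by joins of $0$-spheres, go back to Bouc [Bo] and Shareshian–Wachs [SW].

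### Three exact sequences

Let $Z$ and $X$ be disjoint sets, with $|Z|=m$ and $|X|=n$. Call the points of $Z$ *sources*. Let $C(Z,X)$ be spanned by the faces on $Z\cup X$ in which no arrow enters a source. Put
$$H^j(m,n)=H^j(Z,X)=H_{n-j}(C(Z,X)).$$
Thus $H^j(0,n)=\mathcal H^j(n;k)$.

We use two kinds of cycles of degree one, called *splits* and *merges*:
$$s(z;y,x)=[zy]-[zx],\qquad \mu(w,z;x)=[wx]-[zx].$$

Fix $z\in Z$, $x\in X$, and a point $w\ne z,x$. Delete $z$, and fuse $w$ and $x$ into one point, which is a source if $w$ is. The resulting complex is a copy of $C(m-1,n-1)$.

Define the *insertion* $I_w\colon C(m-1,n-1)\to C(Z,X)$ as follows. An arrow entering the fused point becomes an arrow entering $w$. An arrow leaving it becomes an arrow leaving $x$. The result is then multiplied by $\mu(w,z;x)$. This is a chain map up to sign.

**Lemma 3.1.** *Fix $x\in X$, and in (b) and (c) fix $z\in Z$. The following sequences are exact in the middle.*

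$$H^{j-1}(\{x\},X-x)\to H^j(\emptyset,X)\to\bigoplus_{w\ne x}H^j(0,n-1),\tag{a}$$
$$\bigoplus_{y\in X-x}H^{j-1}(Z-z+x+y,\,X-x-y)\to H^j(Z,X)\to\bigoplus_{w\ne z,x}H^j(m,n-1),\tag{b}$$
$$\bigoplus_{w\ne z,x}H^j(m-1,n-1)\to H^j(Z,X)\to\bigoplus_{y\in X-x}H^j(Z-z+y,\,X-y).\tag{c}$$

*The left maps are, respectively, inclusion, multiplication by $s(z;y,x)$, and insertion. The right map in (c) takes the coefficients of the arrows $[zy]$.*

*Proof.* The link of an arrow is identified with a smaller complex by contracting that arrow. Sequence (a) therefore comes from the subcomplex of faces with no arrow entering $x$.

For the other two sequences, define two subcomplexes. Let $D$ be spanned by the faces in which no arrow except $[zx]$ enters $x$. Let $D'$ be spanned by the faces in which no arrow except $[zx]$ leaves $z$. The quotients of $C(Z,X)$ by $D$ and $D'$ give the right terms of (b) and (c).

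The intersection $D_0=D\cap D'$ is a cone with apex $[zx]$, because no circuit passes through a source. So $D_0$ is acyclic.

The quotient $D/D_0$ is spanned by the faces that contain some $[zy]$ with $y\ne x$ and have no arrow entering $x$. The quotient $D'/D_0$ is spanned by the faces that contain some $[wx]$ with $w\neq z$ and have no arrow leaving $z$. The stated left maps take values in $D$ and $D'$, and they induce isomorphisms onto these two quotients. Hence they are quasi-isomorphisms onto $D$ and $D'$. ∎

For $j\ge1$, let $\nu(m,j)$ be the least $n$ with $H^j(m,n)\neq0$, or $\infty$ if there is none. At $n=\nu(m,j)$ the right terms above vanish. So, for $m\ge1$,
$$\begin{aligned}\nu(0,j)&\ge\nu(1,j-1)+1&&(j\ge2),\\ \nu(m,j)&\ge\nu(m+1,j-1)+2&&(j\ge2),\\ \nu(m,j)&\ge\nu(m-1,j)+1&&(j\ge1).\end{aligned}\tag{1}$$
In particular,
$$\nu(0,j+1)\ge\nu(0,j)+2.\tag{2}$$
Since $\nu(0,1)=1$, we also recover the bounds of [VZ]:
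$$\nu(m,j)\ge3j+m-2\quad(m\ge1),\qquad\nu(0,j)\ge3j-3.\tag{3}$$
To improve them we need generators.

### The first improvement

For a circuit $\Gamma=(c_1\dots c_\ell)$ with $\ell\ge2$, put
$$\beta(\Gamma)=\partial\big([c_1c_2][c_2c_3]\cdots[c_\ell c_1]\big).$$
This is a cycle of degree $\ell-1$ in the cycle-free complex; these are the cycles $b_{\ell-1}$ of [A].

Suppose that $\Gamma$ passes through the fused point of an insertion, and that $F$ is a cycle involving no point of $\Gamma$. Then
$$I_w(\beta(\Gamma)F)\sim\pm\beta(\Gamma^+)F,\tag{4}$$
where $\Gamma^+$ is $\Gamma$ with the fused point expanded to the arrow $[wx]$. Indeed, $\Gamma$ becomes a path $P$ from $x$ to $w$, and
$$([wx]-[zx])\,\partial P=\partial([zx]P)-\partial([wx]P).$$
Here $[zx]PF$ is a chain of $C(Z,X)$, and $\partial([wx]P)=\pm\beta(\Gamma^+)$.

**Lemma 3.2.** *In $C(\{y,z\},\{1,2,3\})$,*
$$\mu(y,z;3)\,([12]-[21])\sim\beta(123)+\beta(132).$$

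*Proof.* For each cyclic rotation $(a,b,c)$ of $(1,2,3)$, put
$$W_b=[ab][bc]+[cb][ba],\qquad Y_a=[ya]([bc]-[cb]),\qquad Y'_a=[za]([bc]-[cb]).$$
Direct expansion gives
$$\partial\Big([ya][ab]\,\mu(b,z;c)+[zc][cb]\,\mu(b,y;a)\Big)=W_b-Y_a+Y'_c .$$
Thus $W_b\sim Y_a-Y'_c$. Exchanging $y$ and $z$ gives $W_b\sim Y'_a-Y_c$ as well. Therefore
$$\beta(123)+\beta(132)=W_2+W_3+W_1\sim(Y_1-Y'_3)+(Y'_2-Y_1)+(Y_3-Y'_2)=Y_3-Y'_3 .$$
The last expression is $\mu(y,z;3)([12]-[21])$. ∎

**Lemma 3.3.** *For $m\ge1$, the module $H^1(m,m+1)$ is generated by the cycles $\beta(\Gamma)$, where $\Gamma$ passes through all of $X$.*

*Proof.* For $m=1$ the simplicial complex consists of the two disjoint edges $\{[z1],[12]\}$ and $\{[z2],[21]\}$, so the claim holds.

Let $m\ge2$. By (3) we have $H^1(m,m)=0$. So (c) and induction show that the classes $I_w\beta(\Gamma)$ generate.

If $w\in X$, apply (4). If $w\in Z$, the class is $\mu(w,z;x)\beta(\Gamma)$, where $\Gamma$ passes through all of $X-x$. Apply $m-2$ insertions to the relation of Lemma 3.2, each at a point of the circuit on its left side. By (4), this gives, up to relabelling,
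$$\mu(w,z;x)\beta(\Gamma)\sim\pm\beta(\Gamma')\pm\beta(\Gamma''),$$
where $\Gamma'$ and $\Gamma''$ pass through all of $X$. ∎

**Lemma 3.4.** $H^2(2,6)=0$.

*Proof.* By (3) we have $H^2(2,5)=0$. So (b) and Lemma 3.3 give generators $s(z;y,x)\beta(\Gamma)$, where $\Gamma$ is a circuit on $X-x-y$. Since $H^1(2,2)=0$, the cycle $s(z;y,x)$ bounds in $C(Z,\{x,y\})$. Multiplying a bounding chain by $\beta(\Gamma)$ shows that the generator is zero. ∎

Thus $\nu(2,2)\ge7$. By (1),
$$\nu(m,j)\ge3j+m-1\qquad(m\ge1,\ j\ge2,\ m+j\ge4),\tag{5}$$
$$\nu(0,j)\ge3j-2\qquad(j\ge4).\tag{6}$$

### The second improvement

Call a split or a merge a *gate*. Its *inputs* are the tails of its two arrows, and its *outputs* are their heads. A *network* is a possibly empty product of gates such that:

- each point is an input of at most one gate and an output of at most one gate;
- the union of all the arrows contains no circuit.

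Every term in the expansion of a network is a face. So a network is a cycle in the cycle-free complex. Insertion takes networks to networks.

**Lemma 3.5.** *For $m\ge0$, the module $H^1(m,m+2)$ is generated by networks $N$ and by products $\beta(\Gamma)N$ in which the network $N$ involves no point of $\Gamma$.*

*Proof.* For $m=0$, the cycle $\beta(12)$ generates. For $m\ge1$ we use (c) and induction.

Insertion preserves the stated family up to sign and homology. This follows from (4) if the fused point lies on $\Gamma$, and it is clear otherwise. It remains to show that the images of the family generate the right term of (c).

By Lemma 3.3, the summand indexed by $y$ is generated by the $\beta(\Gamma)$ with $\Gamma$ passing through all of $X-y$. If $m\ge2$, choose a second source $z'$. Then $\mu(z,z';y)\beta(\Gamma)$ maps to this generator, and to zero in the other summands.

If $m=1$, write $X=\{x,y,u\}$. The network $s(z;y,x)\mu(y,x;u)$ maps to $[yu]-[xu]$ in the summand indexed by $y$, and to zero in the other summand. This class generates $H^1(\{y\},\{x,u\})$. ∎

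**Lemma 3.6.** *Let $N$ be a network on a set $V$, and let $c\ne r$ be points of $V$. Suppose that $c$ is not an output and $r$ is not an input of any gate. Then, in $C(\emptyset,V)$,*
$$N\sim\sum_P\pm\beta(\Gamma_P)N_P .$$
*Here $P$ runs over the directed paths from $c$ to $r$ formed by arrows of $N$. The circuit $\Gamma_P$ is $P$ closed by $[rc]$, and $N_P$ is a network involving no point of $P$.*

*Proof.* A path $P$ uses at most one arrow from each gate. Let $N_P$ be the product of the gates that it does not use.

Every point of $P$ other than $r$ is an input of a used gate. Every point other than $c$ is an output of a used gate. Together with the hypotheses on $c$ and $r$, this shows that $N_P$ avoids $P$.

A face contains at most one path from $c$ to $r$. Hence $N=\sum_P\pm PN_P+N'$, where no term of $N'$ contains such a path. Then $[rc]N'$ is a chain of $C(\emptyset,V)$, and
$$N=\partial([rc]N)=\sum_P\pm\partial([rc]P)N_P+\partial([rc]N').\qquad∎$$

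**Proposition 3.7.** *If $j\ge5$, then $H^j(0,3j-2)=0$.*

*Proof.* Put $n=3j-2$ and $m=j-1$. We first record the following fact.

(∗) *Let $\Gamma$ be a circuit of length $\ell\ge4$, and let $\eta$ be a cycle on the remaining points. If $\beta(\Gamma)\eta$ has degree $n-j$, then it is a boundary.*

Indeed, $\eta$ represents a class in $H^{j-1}(0,n-\ell)$. This module is zero by (6), since $n-\ell\le3j-6$.

Fix a point $c$. By (a) and (6), the module $H^{j-1}(1,n-1)$, with source $c$, maps onto $H^j(0,n)$. Now apply (b) successively to
$$H^{j-q}(q,\,n-2q+1),\qquad q=1,\dots,m-1 .$$
The right terms vanish by (5), since $n-2q=3(j-q)+q-2$.

It follows that $H^j(0,n)$ is generated by products $S\xi$. Here $S$ is a product of $m-1$ splits forming a binary tree with root $c$. The class $\xi$ lies in $H^1(m,m+2)$, and its sources are the leaves of the tree.

At every step, and in every summand, we may choose which source to split. As $m-1\ge3$, we choose to split $c$ and then both of its children. By Lemma 3.5, we may take $\xi=N$ or $\xi=\beta(\Gamma)N$.

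If $N$ is empty, then $\xi=\beta(\Gamma)$ and $\Gamma$ has length $m+2\ge4$. So (∗) applies.

Otherwise, following the arrows of $N$ leads to an output $r$ of $N$ that is not an input of any gate. This point lies outside the tree. Apply Lemma 3.6 to the network $SN$, on the complement of $\Gamma$ if $\Gamma$ is present. Every path from $c$ to $r$ contains $c$, a child of $c$, a grandchild of $c$, and $r$. So it has at least four points. Thus $S\xi$ is homologous to a sum of cycles to which (∗) applies. ∎

By (3), (6) and Proposition 3.7, we have $\nu(0,j)\ge1,3,6,10$ for $j=1,2,3,4$, and $\nu(0,j)\ge3j-1$ for $j\ge5$. This is the vanishing assertion of Theorem A(2).

For $j\le4$, the nonvanishing assertion follows from A(1). For $j\ge5$ it follows from A(3) with $p=3$, which we prove next.

## 4. Torsion at every odd prime

Let $k=\mathbb F_p$ with $p$ odd, and put
$$R=k[u,v]/(v^2-u^p),$$
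where $u$ has weight $2$ and $v$ has weight $p$. We will map the periodic homology of $R$ into the equivariant cohomology of $C(n)$. The choice of $R$ is suggested by its role in detecting cohomology of supergroup schemes [DK, BIKP]. We use no results from those papers.

### A comparison map

Let $U=U(\mathfrak g_n)$, and let $E$ be the exterior algebra on $\theta_1,\dots,\theta_n$. Identify the sign representation with $k\,\theta_1\cdots\theta_n$.

Put $K(n)=L(n)\otimes\operatorname{sgn}$. Let $B(n)$ be the multilinear part of the normalized bar complex computing $\operatorname{Tor}^U(k,k)$, also tensored with $\operatorname{sgn}$. In both complexes we place length $j$ in cohomological degree $-j$.

Antisymmetrization is a quasi-isomorphism from the Chevalley–Eilenberg complex to the bar complex [CE, Ch. XIII]. It preserves multidegrees, so it gives an equivariant quasi-isomorphism
$$\epsilon\colon K(n)\to B(n).$$

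Give $T_n\otimes E$ and $U\otimes E$ the ordinary tensor product algebra structures. Define
$$t_a=\Big(\sum_b x_b\otimes\theta_b\Big)^a\in\mathfrak g_n\otimes E\qquad(a\ge1),$$
where the power is computed in $T_n\otimes E$. These elements are $\Sigma_n$-invariant. We also regard them as elements of $U\otimes E$, through the inclusion $\mathfrak g_n\subset U$.

**Lemma 4.1.** *The assignment $u\mapsto t_2$, $v\mapsto t_p$ defines an algebra homomorphism $R\to U\otimes E$.*

*Proof.* Graded commutators of elements of $\mathfrak g_n\otimes E$ are the same in $T_n\otimes E$ and in $U\otimes E$. So in $U\otimes E$ we have
$$t_at_b-(-1)^{ab}t_bt_a=\big(1-(-1)^{ab}\big)t_{a+b}.\tag{7}$$
Hence $t_2$ commutes with $t_p$, and $t_p^2=t_{2p}$.

Jacobson's formula [J, Ch. V, §7] says that in characteristic $p$ the difference $(\sum y_s)^p-\sum y_s^p$ is a universal Lie polynomial in the $y_s$. Apply it to
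$$t_2=\sum_{a<b}[x_a,x_b]\otimes\theta_a\theta_b .$$
Each summand has square zero in both algebras. The summands lie in $\mathfrak g_n\otimes E^{\rm even}$, which is a Lie subalgebra of both. So $t_2^p$ is the same element of $\mathfrak g_n\otimes E$ in both algebras, namely $t_{2p}$. ∎

For $r\in R$ of weight $d$, write its image as $\sum_{|S|=d}r_S\otimes\theta_S$, where $\theta_S$ is the product in increasing order. The element $r_S$ is multilinear in the letters indexed by $S$. Up to order-preserving relabelling, it depends only on $r$.

On the weight $n$ part of the bar complex of $R$, define
$$\Phi_n[r_1|\cdots|r_j]=\sum_{S_1,\dots,S_j}[(r_1)_{S_1}|\cdots|(r_j)_{S_j}]\otimes\theta_{S_1}\cdots\theta_{S_j}.$$
By Lemma 4.1, this is a chain map into $B(n)^{\Sigma_n}$.

Given $n=n_1+\dots+n_m$, divide the letters into consecutive blocks of these sizes. Deconcatenation, followed by projection to these blocks, is a chain map
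$$\nabla\colon B(n)\to B(n_1)\otimes\dots\otimes B(n_m).$$
It is equivariant for $\prod_s\Sigma_{n_s}$. Write $\nabla$ also for the component of weights $(n_1,\dots,n_m)$ of deconcatenation on the bar complex of $R$. The definition of $\Phi$ gives
$$\nabla\Phi_n=(\Phi_{n_1}\otimes\dots\otimes\Phi_{n_m})\nabla.\tag{8}$$

### Two nonzero classes

An invariant cocycle in a complex of $G$-modules defines a class in the hypercohomology $\mathbb H^*(G;-)$ of that complex. Put $\zeta=[u|v]-[v|u]$.

**Lemma 4.2.** *The classes*
$$\Phi_p[v]\in\mathbb H^{-1}(\Sigma_p;B(p)),\qquad\Phi_{p+2}\zeta\in\mathbb H^{-2}(\Sigma_{p+2};B(p+2))$$
*are nonzero.*

*Proof.* Let $(n,j)$ be $(p,1)$ or $(p+2,2)$. Then $n$ is odd and $n<2p$.

For $a_1+\dots+a_q=n$, define $t_{a_1}\wedge\dots\wedge t_{a_q}\in K(n)$ by wedging the factors in $\mathfrak g_n$ and multiplying the factors in $E$. This is the sum of the $\Sigma_n$-translates of a basis element with word lengths $a_1,\dots,a_q$. The two cocycles in the statement are $\epsilon(t_p)$ and $\epsilon(t_2\wedge t_p)$.

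*Step 1: the classes are nonzero in $H^*(K(n)^{\Sigma_n})$.* For $q\le j+1$, the stabilizer of a face with $q$ paths is a subgroup of $\Sigma_q$ of order prime to $p$. When $p=3$, this uses that five points cannot form three paths of equal length. So in these degrees the elements $t_{a_1}\wedge\dots\wedge t_{a_q}$ span the invariants.

For $n=p$, formula (7) gives $\delta(t_a\wedge t_b)=0$, because $a+b$ is odd. So $t_p$ is not the coboundary of an invariant element.

For $n=p+2$, the elements $t_e\wedge t_o$, with $e$ even and $o$ odd, form a basis of the invariants of length two. Define a linear form on them by $\psi(t_e\wedge t_o)=2o-e$.

If exactly one of $a,b,c$ is odd, then $\delta(t_a\wedge t_b\wedge t_c)=0$. If all three are odd, then
$$\delta(t_a\wedge t_b\wedge t_c)=-2\,(t_{a+b}\wedge t_c+t_{b+c}\wedge t_a+t_{c+a}\wedge t_b),$$
and $\psi$ kills this element. On the other hand, $\psi(t_2\wedge t_p)=-2\neq0$.

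*Step 2: the map $H^{-j}(K(n)^{\Sigma_n})\to\mathbb H^{-j}(\Sigma_n;K(n))$ is injective.* This map is an edge map of the spectral sequence with
$$E_1^{a,b}=H^b(\Sigma_n;K(n)^a).$$
The complex starts in degree $-n$. So any differential $d_r$ with $r\ge2$ into position $(-j,0)$ starts in a row $b$ with $1\le b\le n-j-1\le p-1$. We show that these rows vanish.

Use Lemma 2.1 and Shapiro's lemma. The stabilizer of a face is $\Sigma_\ell\times G'$. The factor $\Sigma_\ell$ permutes the isolated points and preserves the orientation of the face. The factor $G'$ permutes the other paths. There are fewer than $p$ of those, so $|G'|$ is prime to $p$.

It therefore suffices that $H^b(\Sigma_\ell;\mathbb F_p)=0$ for $\ell<2p$ and $1\le b\le p-1$. This is clear if $\ell<p$. Otherwise the group embeds in $H^b(\mathbb Z/p;\mathbb F_p)^{\mathbb F_p^\times}$, which vanishes for $0<b<2p-3$. Finally, $p-1<2p-3$. ∎

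### Periodicity

**Lemma 4.3.** *For $m\ge1$, the bar complex of $R$ contains a cycle $z_m$ of length $m+1$ and weight $pm+2$ such that, for the weights $(p+2,p,\dots,p)$,*
$$\nabla z_m\sim\zeta\otimes[v]^{\otimes(m-1)}.$$

*Proof.* We use the periodic resolution given by a matrix factorization [E]. Put $F_0=R$ and $F_s=Re_u\oplus Re_v$ for $s\ge1$. Let $d_1e_u=u$ and $d_1e_v=v$. For $s\ge2$, let $d_s=M$, where
$$Me_u=ve_u-ue_v,\qquad Me_v=u^{p-1}e_u-ve_v .$$
Over $k[u,v]$ we have $M^2=(v^2-u^p)\,\mathrm{id}$. This gives exactness in degrees at least two. Exactness in degree one follows because $u,v$ is a regular sequence in $k[u,v]$. So $F$ is a minimal resolution of $k$.

Define maps $F_{s+1}\to F_s$ to be the identity for $s\ge1$, and by $e_u\mapsto0$, $e_v\mapsto-1$ for $s=0$. They commute with the differentials. So they lift a class $y\in\operatorname{Ext}^1_R(k,k)$ of weight $p$. Let $\lambda\in\operatorname{Ext}^1_R(k,k)$ be dual to $e_u$. By minimality,
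$$(\lambda y)\,y^{m-1}\neq0 .$$

Up to sign, the Yoneda product is dual to deconcatenation. The order convention is immaterial, since $R$ is commutative. So there is a cycle $z_m$ of the stated length and weight such that $\nabla z_m$ is nonzero in homology.

In weights below $2p$, the algebra $R$ agrees with $k[u,v]$. Hence its bar homology in weight $p$ is spanned by $[v]$, and in weight $p+2$ by $\zeta$. Rescaling $z_m$ finishes the proof. ∎

### Proof of Theorem A(3)

The case $j=1$ follows from A(4), since $\mathcal H^1(1;k)=k$. Let $j=m+1\ge2$ and $n=pm+2$.

Take the class of $\Phi_nz_m$ in $\mathbb H^{-j}(\Sigma_n;B(n))$. Restrict it to $\Sigma_{p+2}\times\Sigma_p^{m-1}$ and apply $\nabla$. By (8) and Lemma 4.3, the result is the external product of $\Phi_{p+2}\zeta$ and $m-1$ copies of $\Phi_p[v]$. This product is nonzero by Lemma 4.2 and the Künneth theorem.

So $\mathbb H^{-j}(\Sigma_n;B(n))\neq0$. Hence $B(n)$ has nonzero cohomology in some degree $-j'\le-j$. By Lemma 2.1, $\mathcal H^{j'}(n;\mathbb F_p)\ne0$.

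Let $n_0=\nu(0,j)$, computed over $\mathbb F_p$. By (2),
$$n_0\le\nu(0,j')\le p(j-1)+2 .$$
Together with A(4), this proves the first assertion.

By (2) again, $\mathcal H^{j+1}(n_0;\mathbb F_p)=0$. So the finitely generated group $\mathcal H^{j+1}(n_0;\mathbb Z)$ has no $p$-torsion. The universal coefficient theorem now gives
$$\mathcal H^j(n_0;\mathbb Z)\otimes\mathbb F_p\ne0.$$

If $j\ge2p-1$, then $n_0\le(j^2+3)/2<\binom{j+1}2$. By A(1), the group $\mathcal H^j(n_0;\mathbb Z)$ is then finite, so it has an element of order $p$. By A(4), the same holds for all $n\ge n_0$. This completes the proof of Theorem A. ∎

## 5. Optimal resolutions

Let $M_n$ be the quotient of the covariant functor $k[\Delta S(n,-)]$ by the span of the non-injective morphisms.

**Lemma 5.1.** $\operatorname{Tor}_i^{\Delta S}(\underline k,M_n)\cong H_i(C(n))$.

*Proof.* A morphism $f$ out of $n$ determines a face $\sigma_f$ of $\Omega_n$, whose paths are the nonempty ordered fibres of $f$. Conversely, a face $\sigma$ determines a morphism $q_\sigma$ from $n$ onto its set of paths. The morphism $f$ factors through $q_\sigma$ exactly when $\sigma\subseteq\sigma_f$, and the factorization is then unique. So these morphisms $f$ span a representable subfunctor $Q_\sigma$ of $k[\Delta S(n,-)]$.

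Consider the subcomplex
$$Q=\bigoplus_\sigma\sigma\otimes Q_\sigma\ \subseteq\ C(n)\otimes k[\Delta S(n,-)].$$
Its value on an object is the direct sum, over all $f$, of the augmented chain complexes of the simplices $\sigma_f$. Such a complex is acyclic unless $\sigma_f$ is empty, that is, unless $f$ is injective. Hence $Q$ is a projective resolution of $M_n$. Finally, $\underline k\otimes_{\Delta S}Q=C(n)$. ∎

**Proof of Theorem B.** The formulas for $a_k(i)$ follow by putting $j=n-i$ in Theorem A. For every $k$, the number $a_k(i)$ is finite by A(2), and it increases with $i$ by A(4).

We use two facts. First, $P_m\otimes_{\Delta S}M_n=M_n(m)=0$ when $m<n$. Second, for a contravariant functor $W$,
$$W\otimes_{\Delta S}M_n=W(n)\Big/\sum_{f\text{ non-injective}}\operatorname{im}W(f).$$
Every non-injective morphism factors through a smaller set. So if this quotient vanishes for all $n>a$, then $W$ is generated by $W(1),\dots,W(a)$.

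(1) We construct the resolution $\mathcal P_*$ inductively. Put $W_0=\underline k$. Once a surjection $\mathcal P_i\to W_i$ has been chosen, let $W_{i+1}$ be its kernel. By induction, the values of each $W_i$ are finitely generated projective $k$-modules.

For $i\ge1$, Lemma 5.1 and dimension shifting give an exact sequence
$$0\to H_i(C(n))\to W_i\otimes_{\Delta S}M_n\to\mathcal P_{i-1}\otimes_{\Delta S}M_n .$$
It also holds for $i=0$, with $\mathcal P_{-1}=0$. Both outer terms vanish when $n>a_k(i)$. So $W_i$ is a quotient of a finite sum of modules $P_n$ with $n\le a_k(i)$. Take this sum as $\mathcal P_i$.

(2) Let $n=a_k(i)$. If the $i$-th term of a projective resolution were generated on sets of size less than $n$, its tensor product with $M_n$ would vanish. Lemma 5.1 would then give $H_i(C(n))=0$, a contradiction.

(3) The upper bound follows from (1). For the lower bound, take $A=k\oplus V$ with $V^2=0$ and $\dim V=d-1$. A basis of $V$ gives a multigrading of $B^{sym}A$. Each squarefree multidegree of size $n$ contributes a direct summand isomorphic to $M_n$. Taking $n=a_k(i)$, Lemma 5.1 gives
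$$\dim HS_i(A)\ge\binom{d-1}{a_k(i)}.\qquad∎$$
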